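# Uniform long-time asymptotics of the modified Camassa–Holm equation with step-like initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the modified Camassa–Holm (mCH) equation
$$m_t+\big(m(u^2-u_x^2)\big)_x=0,\qquad m=u-u_{xx},$$
with a positive bounded initial momentum that approaches two different positive constants, with one finite moment. We give an explicit approximation of the solution in the scale $(y,t)$ whose error tends to zero uniformly on the whole line. It consists of finitely many solitons and either a modulated Jacobi elliptic wave or a rarefaction wave. A Gamma-function correction of the phase keeps the elliptic formula valid up to the leading edge of the shock. No smoothness of the momentum and no spectral condition is assumed. The proof takes weak limits in a Riemann–Hilbert (RH) problem and uses no local parametrices.

## 1 Introduction

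The Camassa–Holm equation [1]
$$m_t+(um)_x+u_xm=0,\qquad m=u-u_{xx},$$
is an integrable shallow water model with quadratic nonlinearity. Its cubic counterpart, the mCH equation
$$m_t+\big(m(u^2-u_x^2)\big)_x=0,\qquad m=u-u_{xx},\tag{1.1}$$
goes back to [2–5]. It has peakons and breaking waves [6]. On a constant background, its RH formalism and long-time asymptotics were developed in [7, 8]. Transition zones for the version with linear dispersion were studied in [9].

For step-like data, Khruslov [10] found that the front of a KdV shock splits into a train of solitons. The $g$-function method [11] describes the modulated waves behind such fronts; see [12] for KdV and [13] for the Camassa–Holm equation. For mKdV, the front itself has been described through Laguerre polynomials [14, 15].

Karpenko, Shepelsky and Teschl [16] formulated the RH problem for (1.1) with step-like data. Yang, Li and Fan [17] derived expansions for a decreasing step in four open regions. They exclude eigenvalues and use analytic reflection coefficients. For an increasing step, global solvability in reciprocal variables was proved in [18]. Asymptotics on compact subsets of five sectors were obtained in [19], for a two-component system containing (1.1), again with analytic data and no eigenvalues. None of these results covers the boundaries between the regions.

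We put $c_-=1$ and $c_+=c>1$, and assume only that $m_0=m(\cdot,0)$ is measurable and
$$0<\inf m_0\le\sup m_0<\infty,\qquad \int_{\mathbb R_\pm}(1+|x|)\,|m_0-1/c_\pm|\,dx<\infty .\tag{1.2}$$
Equation (1.1) is invariant under $u\mapsto Au(x,A^2t)$ and $u\mapsto u(-x,-t)$. So the two limits $t\to\pm\infty$ cover every pair of distinct positive backgrounds.

Let $x_0(y)$ be the inverse of $x\mapsto x+\int_{-\infty}^x(m_0-1)$. In the mass coordinate $y$ the Cauchy problem reads
$$x_t=PQ,\quad x(y,0)=x_0(y),\qquad P=\int_y^\infty e^{x(y,t)-x(s,t)}ds,\quad Q=\int_{-\infty}^y e^{x(s,t)-x(y,t)}ds .\tag{1.3}$$
Here $P=u+u_x$, $Q=u-u_x$ and $x_y=1/m$. The characteristics of a classical solution of (1.1) solve (1.3). Conversely, (1.3) gives a solution of (1.1) as long as $x_y>0$. We do not assume that this inequality persists.

Put $\eta=y/t$; the variable $\xi$ of [17] is $\eta+1$. With $a_*=\min(c^2,4)$ and $\eta_*=2(2-a_*)/a_*^2$, we distinguish four regions.

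| Region | Range | Spectral endpoints | Profile |
|---|---|---|---|
| I | $t>0,\ \eta\le\eta_*$, or $t<0,\ \eta\ge2$ | $b=1$ | solitons on the background $1$ |
| II | $t>0,\ \eta\ge2/c$, or $t<0,\ \eta\le2/c^3$ | $b=c^2$ | solitons on the background $1/c$ |
| III | $t>0,\ \eta_*<\eta<2/c$ | $1<a<b\le c^2$ | elliptic wave |
| IV | $t<0,\ 2/c^3<\eta<2$ | $b=(2/\eta)^{2/3}$ | rarefaction wave |

Our main result, Theorem 1 in Section 6, goes beyond [17, 19] in three ways.

1. It is uniform in $y\in\mathbb R$. It therefore includes both edges of the shock, the transitions inside it, and both edges of the rarefaction wave.
2. It holds for all data (1.2). Eigenvalues, a threshold resonance and discontinuous $m_0$ are allowed.
3. The two genus-2 regions of [17] merge into Region III, where $u\pm u_x$ is one explicit $\mathrm{dn}^2$ wave.

Our error term is $o(1)$, without a rate. We do not reproduce the decaying corrections that [17, 19] give inside their sectors for analytic data.

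The $g$-functions below are those of [17, 19], written in the variable $\lambda=z^2$. We also use the trace formula of Gesztesy and Simon [20], Hardy space ideas of Widom [21] and Peherstorfer and Yuditskii [22], and Totik's discretization of potentials [23, 24]. The study of reflectionless limit points follows the spirit of Remling [25].

Section 2 treats direct scattering, and Section 3 passes to the limit in the RH problem. Section 4 identifies the limit in Regions I, II and IV, and Section 5 does so in Region III. Section 6 collects the result. Two lemmas are proved in the appendices.

## 2 Direct scattering and the RH problem

Square roots are principal, and values on a cut are limits from $\mathbb C^+$. The positive constants $C,c_0$ do not depend on $y$ and $t$.

### 2.1 The Lax pair in the mass coordinate

With $r=x_y$, equation (1.3) gives
$$P_y=rP-1,\qquad Q_y=1-rQ,\qquad r_t=(PQ)_y=P-Q .\tag{2.1}$$
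Moreover $P-1/c_\pm=\int_y^\infty e^{x(y)-x(s)}(1-r(s)/c_\pm)\,ds$, and similarly for $Q$. The kernel decays exponentially as long as $x-x_0$ is bounded. Hence (1.3) is a locally Lipschitz ODE for $x-x_0$ in the space $\{\varphi\in W^{1,\infty}:(1+|y|)\varphi'\in L^1\}$. By Gronwall's inequality, its solution continues as long as $PQ$ stays bounded.

System (2.1) is the compatibility condition of
$$\psi_y=\frac12\begin{pmatrix}-r&1\\-\lambda&r\end{pmatrix}\psi,\qquad \psi_t=\begin{pmatrix}1/\lambda&-Q/\lambda\\P&-1/\lambda\end{pmatrix}\psi .\tag{2.2}$$
Set
$$k_\pm=\sqrt{c_\pm^2-\lambda},\qquad \theta_\pm=k_\pm\Big(\frac y2-\frac t{c_\pm\lambda}\Big),\qquad p_\pm=\sqrt{\max(\lambda-c_\pm^2,0)}\quad(\lambda\in\mathbb R).$$
The usual Volterra equations give solutions of (2.2) with
$$\psi^\pm\sim e^{\mp\theta_\pm}(1,\;c_\pm\mp k_\pm)^T,\qquad y\to\pm\infty .$$
The functions $e^{\pm\theta_\pm}\psi^\pm$ are analytic off $[c_\pm^2,\infty)$ and continuous up to the cut. The same asymptotic relation holds componentwise as $\lambda\to\infty$. The Wronskian $W=\det(\psi^+,\psi^-)$ is independent of $y,t$, and $W\sim2\sqrt{-\lambda}$ at infinity.

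**Proposition 1.** *Apart from a possible zero at $1$, $W$ has finitely many zeros $\lambda_j$. They are simple and lie in $(0,1)$. The function $w=p_-/|W|^2$ satisfies*
$$w(\lambda)\sim w_0(\lambda-1)^{2\sigma-1},\qquad \lambda\downarrow1,\tag{2.3}$$
*where $w_0>0$, $\sigma=3/4$ if $W(1)\ne0$, and $\sigma=1/4$ if $W(1)=0$.*

*Proof.* Solutions of the first equation in (2.2) satisfy
$$\partial_y\det(\psi(\lambda'),\psi(\lambda))=\tfrac12(\lambda'-\lambda)\psi_1(\lambda')\psi_1(\lambda),\qquad \partial_y(\psi_1\psi_2)=\tfrac12(\psi_2^2-\lambda\psi_1^2).\tag{2.4}$$
The first identity shows that zeros off the cut are real and simple. The second excludes $\lambda\le0$. The relations $\det(\psi^\pm,\overline{\psi^\pm})=\mp2ip_\pm$ exclude $\lambda>1$.

It remains to treat $W(1)=0$, for which we adapt a standard argument (cf. [26]). Take $t=0$ and $k=k_-$, and write $\psi_1^-=e^{ky/2}(1+\Delta(y,k))$. For $y\le0$ the Volterra equation gives
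$$|\Delta(y,k)|\le C\int_{-\infty}^y\min(1+|s|,|k|^{-1})\,|r-1|\,ds,\qquad \partial_y\Delta(\cdot,0)\in L^1(\mathbb R_-).$$
Thus $k\int_{-\infty}^0|\Delta(y,k)|\,dy\to0$ as $k\to0$. An integration by parts gives $k\int_{-\infty}^0e^{ky/2}\Delta(y,0)\,dy\to0$. By (2.4), at $y=0$,
$$\det(\psi^-(1),\psi^-(\lambda))=\frac{k^2}2\int_{-\infty}^0\psi_1^-(1)\psi_1^-(\lambda)\,dy=k+o(k).$$
Since $\psi^+(\lambda)$ equals a nonzero multiple of $\psi^-(1)$ up to $O(k^2)$, we get $W\sim\mathrm{const}\cdot k$. This proves (2.3) and shows that the zeros do not accumulate at $1$. ∎

### 2.2 A scalar RH problem and a trace formula

Put $f=\psi_1^+$, $h=\psi_1^-/W$ and $G=fh$. The Wronskian relations and (2.4) show that $(f,h)$ solves the following problem.

**RHP 1.**

▶ *Analyticity.* The function $fe^{\theta_+}$ is bounded and analytic off $[c^2,\infty)$, and $he^{-\theta_+}$ is meromorphic off $[1,\infty)$. Both are real on the real axis off their cuts, and $h=O(|\lambda-1|^{-1/2})$ at $1$.

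▶ *Jump conditions.*
$$\bar h-R_-h=-2iwf\ \text{ on }(1,\infty),\qquad \bar f-R_+f=-2ip_+h\ \text{ on }(c^2,\infty).\tag{2.5}$$
Here $R_\pm$ do not depend on $y,t$, $\ 1-|R_\pm|^2=4p_+w$, and $R_-=1$ on $(1,c^2)$.

▶ *Residues.* $\operatorname{Res}_{\lambda_j}h=-\rho_jf(\lambda_j)$, where $\rho_j=2\big/\int\psi_1^+(y,0,\lambda_j)^2dy$.

▶ *Asymptotics.* As $\lambda\to\infty$, $fe^{\theta_+}\to1$ and $2\sqrt{-\lambda}\,he^{-\theta_+}\to1$.

Let
$$\mathcal G_+(\lambda,s)=\log\left|\frac{k_+(\lambda)+k_+(s)}{k_+(\lambda)-k_+(s)}\right|,\qquad s<c^2,$$
be the Green function of $\mathbb C\setminus[c^2,\infty)$. The pair
$$\tilde f=\frac{\psi_2^+}{c-k_+},\qquad \tilde h=\frac{\psi_2^-}{(c+k_+)W}$$
also solves RHP 1, with $w$ and $\rho_j$ multiplied by $e^{-\mathcal G_+(\cdot,0)}$ and $R_\pm$ multiplied by unimodular factors. **Every statement below about $(f,h)$ therefore has a counterpart for $(\tilde f,\tilde h)$.**

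Solving (2.2) near $\lambda=0$ gives $e^{t/\lambda}\psi^-\to e^{x/2}(Q,2)^T$ and $\psi_2^+/\psi_1^+=\lambda P/2+O(\lambda^2)$. Hence
$$Q=2G(0),\qquad P=2(\tilde f\tilde h)(0),\qquad e^{-x}=\frac{2Q}{W(0)^2}\lim_{\lambda\to0}e^{-2t/\lambda}\frac fh .\tag{2.6}$$
Let $\rho$ be the measure with density $w/\pi$ on $(1,\infty)$ and atoms $\rho_j$ at $\lambda_j$. Let $\lambda_0=\min\operatorname{supp}\rho$.

**Proposition 2.** *Problem (1.3) has a unique global solution, and $C^{-1}\le P,Q\le C$. Moreover*
$$\int|f|^2\frac{d\rho}s+\int_{c^2}^\infty p_+|h|^2\frac{ds}s\le C,\tag{2.7}$$
$$G(\lambda)=\frac1{2\sqrt{\lambda_0-\lambda}}\exp\int_{\lambda_0}^\infty\frac{\Xi(s)-1/2}{s-\lambda}\,ds,\qquad \Xi=\frac1\pi\arg G\in[0,1].\tag{2.8}$$
*Every locally uniform limit of functions $G(\cdot\,;y,t)$ again satisfies (2.8).*

*Proof.* By (2.5), $\operatorname{Im}G=w|f|^2+p_+|h|^2$ on $(1,\infty)$. Cauchy's formula represents $G$ as the Stieltjes transform of the positive measure $|f|^2d\rho+\pi^{-1}p_+|h|^2ds$.

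On $(c^2,\infty)$ we have $2p_+G=i(|f|^2-R_+f^2)$, so $|\Xi-\frac12|\le\frac12|R_+|$. At $y=t=0$, expand $\psi^\pm$ in the vectors $(1,c_\pm\mp k_\pm)^T$ and $(1,c_\pm\pm k_\pm)^T$. Since $r-c_\pm\in L^1\cap L^2(\mathbb R_\pm)$, Plancherel's theorem and Gronwall's inequality, applied to the Volterra equation, put the second coefficient in $L^2(d\sqrt\lambda)$ near infinity. The same then holds for $R_+$, and so $\int|R_+|\,ds/s<\infty$.

The exponential representation of Herglotz functions, with $2\sqrt{-\lambda}\,G\to1$, now gives (2.8). The bound on $\Xi-\frac12$ is independent of $y,t$. Hence (2.8) passes to limits, and $G(0)$ is bounded above and below. This gives (2.7), the bounds on $Q$ and $P$, and global existence. ∎

## 3 The g-function and the limiting RH problem

### 3.1 Constructing the g-function

In Regions I, II and IV, let $E=[b,\infty)$ and
$$g=\sqrt{b-\lambda}\,\Big(\frac y2-\frac t{\sqrt b\,\lambda}\Big).\tag{3.1}$$
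On $E$ we have $\operatorname{Im}g'=\frac t{4\sqrt{\lambda-b}}\big(\frac{2(2b-\lambda)}{\sqrt b\,\lambda^2}-\eta\big)$.

In Region III, let $E=[1,a]\cup[b,\infty)$, $Y=\sqrt{1-\lambda}\sqrt{a-\lambda}\sqrt{b-\lambda}$, $g(1)=0$, and
$$g'=t\sqrt{\frac ba}\,\frac{(a-\lambda)\Pi(\lambda)}{\lambda^2Y},\qquad \Pi=1-\frac12\Big(1+\frac1b-\frac1a\Big)\lambda-\frac\eta4\sqrt{\frac ab}\,\lambda^2 .\tag{3.2}$$

**Lemma 1** (Appendix A). *For each $\eta\in(\eta_*,2/c)$ there is exactly one pair $1<a<b\le c^2$ with*
$$\int_a^bg'\,d\lambda=0,\qquad \Pi(b)\le0,\qquad (c^2-b)\Pi(b)=0 .\tag{3.3}$$
*It depends continuously on $\eta$. As $\eta\to\eta_*$, both $a$ and $b$ tend to $a_*$. As $\eta\to2/c$, $a\to1$ and eventually $b=c^2$. The polynomial $\Pi$ has exactly one zero in $[0,b)$, and it lies in $(a,b)$.*

The following properties can now be read off from (3.1) and (3.2), in all regions:

- $\operatorname{Re}g=0$ on $E$, and $\operatorname{Re}g>0$ on $(1,c^2)\setminus E$.
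- The measure $d\mu=\pi^{-1}\operatorname{Im}g'\,d\lambda$ on $E\cap[1,c^2]$ is nonnegative.
- $g-\theta_+$ is bounded near $0$ and $\infty$.

Therefore
$$\operatorname{Re}(g-\theta_+)=\int\mathcal G_+(\cdot,s)\,d\mu(s).\tag{3.4}$$

Let $\mathcal G$ and $\omega_\lambda$ be the Green function and harmonic measure of $\Omega=\mathbb C\setminus E$. In Region III put
$$N=\mu([1,a]),\qquad S(N)=\log\frac{\Gamma(N+\frac14)\,\Gamma(N+\frac34)}{2\pi(N/e)^{2N}} .\tag{3.5}$$
The function $S$ is bounded, and $S(\infty)=0$ by Stirling's formula. Define a weight on $E$, and its harmonic extension, by
$$\hat w=\begin{cases}2we^{S(N)}&\text{on }[1,a]\text{ in Region III},\\ 2w&\text{elsewhere, if }\operatorname{Im}g'>0,\\ 1/(2p_+)&\text{if }\operatorname{Im}g'<0,\end{cases}\qquad V_0(\lambda)=\frac12\int_E\log\hat w\,d\omega_\lambda .\tag{3.6}$$
Finally, set
$$F_+=fe^g,\qquad F_-=he^{-g},\qquad D=\tfrac12\log|F_+/F_-|,\qquad g_0=\lim_{\lambda\to0}(g+t/\lambda).$$
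Then (2.6) becomes
$$x=2g_0+\log\frac{W(0)^2}{2Q}-2D(0).\tag{3.7}$$

### 3.2 A priori estimates

To prove a uniform estimate, it suffices to prove it along a subsequence of an arbitrary sequence $(y,t)$ with $|t|\to\infty$ in one region. All limits below are taken along such a sequence, and we pass to subsequences without comment.

We call the sequence an *edge sequence* if it lies in Region III and $a\to1$. Otherwise we call it *regular*. Let $E_\infty=\lim E$ for a regular sequence and $E_\infty=[c^2,\infty)$ for an edge sequence. Put $\Omega_\infty=\mathbb C\setminus E_\infty$.

The function $g'/(|y|+|t|)$ has a nonzero algebraic limit. Hence $\operatorname{Re}g\to+\infty$ on $(1,c^2)\setminus E_\infty$. Moreover, all but finitely many points of $E_\infty$ are centres of discs in whose upper half
$$\operatorname{Re}g\le-c_0|t|\operatorname{Im}\lambda\qquad\text{or}\qquad\operatorname{Re}g\ge c_0|t|\operatorname{Im}\lambda .\tag{3.8}$$
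These alternatives correspond to $\operatorname{Im}g'>0$ and $\operatorname{Im}g'<0$. Only the first occurs in $(1,c^2)$.

Let $\mathcal A=\{j:g(\lambda_j)\to-\infty\}$. In Region III it contains every $j$, because $g'\ge c_0t$ on $(0,1)$. In the other regions, $g(\lambda_j)$ has a finite limit for at most one eigenvalue, which we denote by $\lambda_*$.

For an edge sequence we put $\lambda_*=1$, $\epsilon=a-1$ and $L=\log(1/\epsilon)$. We then choose an integer $n\ge0$ such that
$$\delta=n-N+\sigma\quad\text{satisfies}\quad \delta L\ge-C,\qquad (1-\delta)L\to\infty .\tag{3.9}$$
Either $n=\lceil N-\sigma\rceil$ or the preceding integer has this property.

**Lemma 2** (Appendix B). *Let $J$ be a component of $\operatorname{supp}\mu$, let $n_J\ge1$ be an integer, and put $\mu_J=n_J\,\mu|_J/\mu(J)$. There are $n_J$ points in $J$ whose counting measure $\nu_J$ satisfies $|(\mu_J-\nu_J)(I)|\le2$ for all intervals $I$, and*
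$$\int\mathcal G_+(\lambda,\cdot)\,d(\mu_J-\nu_J)\le C\qquad(\lambda\le c^2).$$

For a regular sequence take these points with $n_J=\lceil\mu(J)\rceil$. For an edge sequence with $N\to\infty$ take $n_J=n$. For an edge sequence with $N$ bounded, take instead the point $1-\epsilon$, repeated $n$ times. In every case add the points $\lambda_j$, $j\in\mathcal A$, and call the total counting measure $\nu$. Define
$$f_0=e^{-\theta_+}\prod_{s\in\nu}\frac{k_+-k_+(s)}{k_++k_+(s)},\qquad \Psi=f_0e^g,\qquad \hat f=\frac f{f_0},\qquad \hat h=hf_0 .$$
Thus $F_+=\hat f\Psi$, $F_-=\hat h/\Psi$ and $G=\hat f\hat h$.

By (3.4), up to an imaginary constant,
$$\log\Psi=\int\log\frac{k_++k_+(s)}{k_+-k_+(s)}\,d(\mu-\nu)(s).$$
The distribution function of $\mu-\nu$ is bounded. For $\lambda\in\mathbb C^+$, the imaginary part of the kernel is bounded and monotone in $s$. Integration by parts shows that the oscillation of $\arg\Psi$ in $\mathbb C^+$ is bounded. It also shows that $\log|\Psi|$ is locally bounded away from the supports of $\mu$ and $\nu$.

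For a regular sequence, Lemma 2 gives $|\Psi|\le C$ on $[1,c^2]$. For an edge sequence, (3.2) shows that $g'$ is comparable to $t\sqrt{(\lambda-a)/(\lambda-1)}$ near $1$. Hence $N\asymp t\epsilon$, and the potential of $\mu/N$ is $-\log(|\lambda-1|+\epsilon)+O(1)$ on $[1,c^2]$. Consequently
$$|\Psi|\le C(|\lambda-1|+\epsilon)^{\delta-\sigma}\quad\text{on }[1,c^2],\tag{3.10}$$
$$\log|\Psi|=(\sigma-\delta)\mathcal G_+(\lambda,1)-\sum_j\mathcal G_+(\lambda,\lambda_j)+O\Big(\frac\epsilon{|\lambda-1|}\Big)\quad\text{for }|\lambda-1|\ge3\epsilon .\tag{3.11}$$

We say that a family is *bounded in $H^p$* if its $p$-th powers of moduli have harmonic majorants in $\mathbb C^+$ that are bounded at $i$. We use three standard facts [27].

- If $\log|F(i)|$ and the oscillation of $\arg F$ are bounded, then $F$ is outer and $F^{\pm1}$ are bounded in $H^p$ for small $p$.
- Cauchy transforms of real measures $\tau$ with $\int(1+|s|)^{-1}d|\tau|\le C$ are bounded in $H^{1/2}$.
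- Suppose a convergent sequence is bounded in $H^p$ of a half-disc and in $L^2$ of its diameter. Then its boundary values converge weakly in $L^2_{\rm loc}$ of the diameter.

**Proposition 3.** *The functions $F_\pm$ are bounded in $H^p$ for some $p>0$. The functions $\hat f,\hat h$ converge to limits $\hat f_\infty,\hat h_\infty$ that are analytic in $\Omega_\infty$, except that $\hat h_\infty$ may have a simple pole at $\lambda_*$. For an edge sequence with $\delta L\to\infty$, this pole is absent.*

*Proof.* The function $\Phi=|F_+|^{1/2}e^{-\sigma\mathcal G_+(\cdot,1)/2}$ is bounded and subharmonic in $\Omega$. By (2.3) and (2.7),
$$\int_E\frac{\Phi^4\,ds}{(s-1)\sqrt s}\le C .$$
On each component of $E$, the measure $\omega_\lambda$ is dominated by the harmonic measure of the complement of that component. Its density is therefore at most $C((s-1)(a-s))^{-1/2}$ on $[1,a]$ and $Cs^{-1}(s-b)^{-1/2}$ on $[b,\infty)$. Hölder's inequality gives
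$$\Phi(\lambda)\le\int_E\Phi\,d\omega_\lambda\le C .\tag{3.12}$$
This holds on compact subsets of $\Omega_\infty\setminus\{1\}$. For an edge sequence it also holds when $(\lambda-1)/\epsilon$ lies in a compact subset of $\mathbb C\setminus[0,1]$.

Thus $F_+$ is bounded in some $H^p$, and $\hat f$ converges away from $1$ and the $\lambda_j$, $j\in\mathcal A$. At these eigenvalues, (2.7) gives $|F_+(\lambda_j)|\le Ce^{g(\lambda_j)}\to0$, so the poles of $\hat f$ disappear in the limit.

For a regular sequence with $1\in\Omega_\infty$, the maximum principle handles the point $1$. For an edge sequence, (3.11) and (3.12) give
$$|\hat f|\le C\epsilon^{-\delta}\qquad\text{on }|\lambda-1|=3\epsilon .\tag{3.13}$$
Since $\epsilon^{1-\delta}\to0$, all Laurent coefficients of $\hat f$ of negative index tend to zero. So $\hat f_\infty$ is analytic at $1$.

For $\hat h$, Cauchy's formula gives
$$\hat h(\lambda)=\int\frac{d\tau(s)}{s-\lambda},\qquad d\tau=\begin{cases}f_0f\,d\rho&\text{on }(0,c^2),\\ \pi^{-1}\operatorname{Im}\hat h\,ds&\text{on }(c^2,\infty).\end{cases}\tag{3.14}$$
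On $(c^2,\infty)$ we have $|f_0|=1$, so $\int d|\tau|/s\le C$ there by (2.7). On a subset of $(0,c^2)$, the mass of $|\tau|$ is at most $C$ times the $L^2(\rho)$ norm of $f_0$ on that subset.

For a regular sequence, $|f_0|=|\Psi|e^{-\operatorname{Re}g}$ is bounded on $\operatorname{supp}\rho$. It tends to zero $\rho$-almost everywhere outside $E_\infty\cup\{\lambda_*\}$.

For an edge sequence put $\lambda=1+\epsilon\zeta$. By (3.10), in a fixed right neighbourhood of $1$,
$$|f_0|^2d\rho\le C\epsilon^{2\delta}(1+\zeta)^{2\delta-2\sigma}\zeta^{2\sigma-1}\exp\big(-c_0N(\zeta-1)_+^{3/2}\zeta^{-1/2}\big)\,d\zeta .\tag{3.15}$$
The integral is $O(\epsilon^{2\delta})$ if $N\ge1/8$. Otherwise $\delta\ge1/8$ and it is $O(t^{-1/4})$. The complement in $(0,c^2)$ of any neighbourhood of $1$ contributes $o(1)$.

In both cases $\int d|\tau|/s\le C$, and the limit of $\tau$ is carried by $E_\infty\cup\{\lambda_*\}$. It has no atom at $1$ for an edge sequence with $\delta L\to\infty$. The claims about $\hat h$ and $F_-=\hat h/\Psi$ follow. ∎

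### 3.3 Passing to the limit

We mark limits by $\infty$. In the next proposition $a,b,\hat w,\mathcal G,V_0$ refer to the limit set $E_\infty$. If the gap closes, then $E_\infty=[1,\infty)$ and we reset $b=1$.

**Proposition 4.** *The function $G_\infty$ is one of*
$$\frac1{2\sqrt{b-\lambda}},\qquad \frac{\gamma-\lambda}{2(\lambda_*-\lambda)\sqrt{b-\lambda}}\quad(\lambda_*<\gamma\le b),\qquad \frac{\gamma-\lambda}{2Y}\quad(a\le\gamma\le b).\tag{3.16}$$
*The third form occurs exactly when $E_\infty$ has a gap. Moreover*
$$D_\infty=-V_0-\sum_{j\in\mathcal A}\mathcal G(\cdot,\lambda_j)-\frac{\mathfrak s}2\,\mathcal G(\cdot,\gamma)-\chi\,\mathcal G(\cdot,\lambda_*).\tag{3.17}$$
*Here $\mathfrak s=1$ if $\hat f_\infty(\gamma)=0$, and $\mathfrak s=-1$ otherwise. The constant $\chi$ matches the logarithmic singularity of $D_\infty$ at $\lambda_*$. A term is omitted if $\gamma$ or $\lambda_*$ is absent.*

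*Proof.* Take a disc as in (3.8), with diameter $I$ not containing $c^2$. By (2.7), $F_+$ is bounded in $L^2(I)$. So is $F_-$ if $I\subset(c^2,\infty)$.

Suppose $I\subset(1,c^2)$. Then $\operatorname{Im}h=wf$ on $I$, so
$$h-\frac1\pi\int_I\frac{wf}{s-\lambda}\,ds$$
continues analytically across $I$. This difference is bounded in $H^p$ of the half-disc, because $|h|\le|F_-|$ there. By subharmonicity it is locally bounded in the full disc. Thus $F_-$ is bounded in $L^2_{\rm loc}(I)$ in this case too.

Since $g$ is imaginary on $I$, the jumps (2.5) read
$$\overline{F_-}-R_-e^{2g}F_-=-2iwF_+,\qquad \overline{F_+}-R_+e^{-2g}F_+=-2ip_+F_- .$$
In the first case of (3.8), $e^{2g}F_-$ tends to zero in the half-disc, and hence weakly on $I$. In the second case the same holds for $e^{-2g}F_+$. Taking weak limits in the corresponding equation gives the limiting RH condition
$$F_-^\infty=i\hat w\,\overline{F_+^\infty}\qquad\text{a.e. on }E_\infty .\tag{3.18}$$

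Hence $G_\infty=i\hat w|F_+^\infty|^2$ on $E_\infty$, and $\Xi=1/2$ there. By Proposition 3, $G_\infty$ is real and increasing on the rest of the real axis, with at most one pole. It is positive to the left of its first singularity, and changes sign at most once in the remaining gap. This determines $\Xi$, and (2.8) gives (3.16).

The product of the two $H^p$ functions $F_\pm^\infty$ is the outer function $G_\infty$. So both are outer, and their reciprocals also lie in some $H^p$.

Let $U$ be the difference of the two sides of (3.17). Since $D=\frac12\log|\hat f/\hat h|+\log|\Psi|$, the function $U$ is harmonic in $\Omega_\infty$ and symmetric under conjugation. In $\mathbb C^+$ it is the Poisson integral of a function in $L^2(ds/(1+s^2))$, which vanishes on $E_\infty$ by (3.18).

Near an endpoint of $E_\infty$, including $\infty$, odd reflection in the square-root coordinate extends $U$ to a punctured disc, with at most polynomial growth. No singular term of its expansion is square integrable on the real axis. Thus $U$ is bounded, and $U=0$ by the maximum principle. ∎

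For a regular sequence, $V_0$ and $\mathcal G$ converge to their counterparts for $E_\infty$. Indeed, $\hat w$ converges almost everywhere, $\log\hat w$ has only logarithmic singularities at $1,c^2,\infty$, and the densities of $\omega_\lambda$ obey the bounds used for (3.12).

## 4 The background and rarefaction regions

In Regions I, II and IV put $\kappa_j=\sqrt{b-\lambda_j}$ and
$$\vartheta_j=g(\lambda_j)+V_0(\lambda_j)+\log\frac{2\kappa_j}{\sqrt{\rho_j}}+\sum_{i:\;t(\lambda_j-\lambda_i)>0}\log\left|\frac{\kappa_i+\kappa_j}{\kappa_i-\kappa_j}\right| .\tag{4.1}$$

**Proposition 5.** *Uniformly in these regions,*
$$\sqrt b\,Q=1+\sum_j\frac{\kappa_j^2}{\lambda_j}\operatorname{sech}^2\vartheta_j+o(1),$$
$$-2D(0)-\log(\sqrt b\,Q)=2V_0(0)+2\sum_j\log\frac{\sqrt b+\kappa_j}{\sqrt b+\kappa_j\tanh\vartheta_j}+o(1).$$

*Proof.* The differences $\vartheta_j-g(\lambda_j)$ are bounded, and $\mathcal G(0,\lambda_j)=\log\frac{\sqrt b+\kappa_j}{\sqrt b-\kappa_j}$. If there is no $\lambda_*$, both formulas follow at once from Proposition 4.

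Suppose $\lambda_*=\lambda_l$. Then $\mathcal A=\{i:t(\lambda_l-\lambda_i)>0\}$, and
$$\operatorname{Res}_{\lambda_l}\hat h=-\rho_lf_0(\lambda_l)^2\hat f(\lambda_l).$$
The coefficient on the right has a finite nonzero limit. If $\hat f_\infty(\lambda_l)$ vanished, $G_\infty$ would vanish at $\lambda_l$, contrary to (3.16). So $G_\infty$ has a pole, $\chi=1/2$, and
$$D_\infty-\tfrac12\log|\lambda-\lambda_l|\ \to\ \lim g(\lambda_l)-\tfrac12\log\rho_l\qquad(\lambda\to\lambda_l).$$
Comparison with (3.17) gives $\lim\vartheta_l=-\frac{\mathfrak s}2\mathcal G(\lambda_l,\gamma)$, that is,
$$\mathfrak s\sqrt{b-\gamma}=-\kappa_l\lim\tanh\vartheta_l .$$
Now $\sqrt b\,Q\to\gamma/\lambda_l$, which is the first formula. The second follows from (3.17) and
$$\mathcal G(0,\lambda_l)+\mathfrak s\,\mathcal G(0,\gamma)-\log\frac\gamma{\lambda_l}=2\log\frac{\sqrt b+\kappa_l}{\sqrt b-\mathfrak s\sqrt{b-\gamma}} .\qquad∎$$

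## 5 The elliptic wave region

### 5.1 The model on the elliptic curve

We use Jacobi functions with squared modulus $(b-a)/(b-1)$ and quarter period $K$, and we write $\Theta(v)=\vartheta_4(\pi v/2K)$. Put
$$\omega(\lambda)=\omega_\lambda([1,a]),\qquad V=V_0+\sum_j\mathcal G(\cdot,\lambda_j).$$
The map $\lambda=1+(b-1)\operatorname{dn}^2v$ uniformizes $\Omega$ by the strip $0<\operatorname{Re}v<K$, and $\omega=\operatorname{Re}v/K$. In particular, $v_0=K\omega(0)$ satisfies $\operatorname{sn}^2v_0=1-1/b$.

Let $\operatorname{fl}U$ be $1/(2\pi)$ times the outward flux of $\nabla U$ through a thin loop around $[1,a]$. Green's identity gives $\operatorname{fl}\mathcal G(\cdot,s)=\omega(s)$. For the harmonic extension $U$ of boundary data on $E$, it gives
$$\operatorname{fl}U=\frac{\sqrt{b-1}}{2\pi K}\Big(\int_b^\infty-\int_1^a\Big)\frac{U\,ds}{|Y|} .\tag{5.1}$$
Define the phase $\phi=N-\frac12-\operatorname{fl}V$. Explicitly,
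$$\phi=N-\frac12-\sum_j\omega(\lambda_j)+\frac{\sqrt{b-1}}{4\pi K}\Big(\int_1^a-\int_b^\infty\Big)\frac{\log\hat w}{|Y|}\,ds,\qquad v=2K\phi .\tag{5.2}$$

The congruence $\frac12\mathfrak s^{\rm as}\omega(\gamma^{\rm as})\equiv\phi \pmod 1$ determines a point $\gamma^{\rm as}\in[a,b]$ and a sign $\mathfrak s^{\rm as}$. The sign is immaterial at the endpoints. We have
$$\gamma^{\rm as}=1+(b-1)\operatorname{dn}^2v,\qquad \mathfrak s^{\rm as}\mathcal G(0,\gamma^{\rm as})=\log\frac{\Theta(v+v_0)}{\Theta(v-v_0)} .\tag{5.3}$$
For the second formula, note that $\log|\Theta(v+v_0)/\Theta(v-v_0)|$ has the periodicity, boundary values and singularity of the Green function in the strip.

**Proposition 6.** *Uniformly in Region III,*
$$Q=\frac{\gamma^{\rm as}}{\sqrt{ab}}+o(1),\qquad D(0)=-V(0)-\tfrac12\mathfrak s^{\rm as}\mathcal G(0,\gamma^{\rm as})+o(1).$$

### 5.2 Proof for regular sequences

If the gap closes, then $Q\to1$, $\gamma^{\rm as}/\sqrt{ab}\to1$ and $\mathcal G(0,\gamma^{\rm as})\to0$. The claim follows from Proposition 4.

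Suppose the gap stays open. The function $f$ is analytic near $[1,a]$, so $\operatorname{fl}\log|f|$ is an integer. Also $\operatorname{fl}\operatorname{Re}g=-N$. Therefore $\operatorname{fl}\log|F_+|\equiv-N\pmod 1$.

On the other hand, $\log|F_+^\infty|=\frac12\log|G_\infty|+D_\infty$. By (3.16) and (3.17), its flux is congruent to
$$-\tfrac12-\operatorname{fl}V-\tfrac12\mathfrak s\,\omega(\gamma).$$
This includes the case $\gamma=a$, where $\frac12\log|G_\infty|$ has flux $0$ and the Green term is absent. Hence $\phi\to\frac12\mathfrak s\,\omega(\gamma)$ modulo $1$, and Proposition 4 gives the claim.

### 5.3 Proof for edge sequences

Here $b=c^2$, $2K=L+O(1)$, and $\hat w=1/(2p_+)$ on $(c^2,\infty)$.

**Step 1: the phase.** Put
$$V^+=(\tfrac12-\sigma)\mathcal G_+(\cdot,1)-\tfrac12\log|2k_+|+\sum_j\mathcal G_+(\cdot,\lambda_j),\qquad V_*=\lim_{\lambda\to1}\big(V^++(\tfrac12-\sigma)\log|\lambda-1|\big).$$
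The function $V-V^+$ is bounded and harmonic in $\Omega$, and it vanishes on $[c^2,\infty)$. By (2.3) it equals $\Lambda+o(1)$ on $[1,a]$, where
$$\Lambda=\tfrac12\log\big(2w_0e^{S(N)}\big)-V_* .$$
Thus $V(0)\to V^+(0)$. Since $\operatorname{fl}V^+=\sigma-\frac12$, formula (5.1) gives
$$\phi=n-\delta+\frac{\Lambda+o(1)}{2K}.\tag{5.4}$$

**Step 2: the case $\delta L\to\infty$.** By (3.9) and (5.4), $2K\operatorname{dist}(\phi,\mathbb Z)\to\infty$, so $\gamma^{\rm as}\to1$. Moreover
$$\mathcal G(0,\gamma^{\rm as})=(1-\omega(\gamma^{\rm as}))\,\mathcal G_+(0,1)+o(1).$$
Checking the two signs in (5.4), we get
$$\tfrac12\mathfrak s^{\rm as}\mathcal G(0,\gamma^{\rm as})=(\delta-\tfrac12)\,\mathcal G_+(0,1)+o(1).$$
By Proposition 3, $\hat h_\infty$ has no pole, so $G_\infty=1/(2k_+)$. By (3.11), $\chi=\lim\delta-\sigma$. Thus (3.17) agrees with the claim.

**Step 3: the case $\delta L\to\ell\in\mathbb R$.** Now $\delta\to0$. Either $N\to\infty$, or $n$ is fixed and $N\to n+\sigma$. Let
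$$A_+=\lim_{\lambda\to1}|\lambda-1|^{\sigma}|F_+^\infty|,\qquad A_-=\lim_{\lambda\to1}|\lambda-1|^{1-\sigma}|F_-^\infty| .$$
By (3.11), these are positive multiples of $|\hat f_\infty(1)|$ and $|\operatorname{Res}_1\hat h_\infty|$. They cannot both vanish, since $G_\infty$ has no zero at $1$. Steps 4–6 will show that
$$e^{\ell}A_-=2w_0\,e^{\lim S(N)}\,e^{-\ell}A_+ .\tag{5.5}$$

Granting this, both are positive. So $G_\infty$ has a pole at $1$, and $D_\infty=-V^+-\frac{\mathfrak s}2\mathcal G_+(\cdot,\gamma)$. Letting $\lambda\to1$ gives
$$\tfrac12\log(A_+/A_-)=-V_*-\tfrac{\mathfrak s}2\,\mathcal G_+(1,\gamma).$$
With (5.4) and (5.5), this becomes
$$\tfrac{\mathfrak s}2\,\mathcal G_+(1,\gamma)=\lim\Lambda-\ell=\lim2K(\phi-n).$$
Since $\operatorname{dn}\to\operatorname{sech}$, we conclude that $\gamma^{\rm as}\to\gamma$ and $\mathfrak s^{\rm as}\mathcal G(0,\gamma^{\rm as})\to\mathfrak s\,\mathcal G_+(0,\gamma)$. This is the claim.

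**Step 4: rescaling.** Put $\lambda=1+\epsilon\zeta$. By (3.11), (3.12) and (3.14), the functions $\epsilon^\sigma F_+$ and $\epsilon^{1-\sigma}F_-$ are bounded in some $H^p$ as functions of $\zeta$. Call their limits $F_\pm^{\rm in}$.

By (3.13) and the maximum principle, $\hat f$ is bounded in an annulus $3\epsilon\le|\lambda-1|\le c_0$. Its Laurent series gives
$$\hat f(1+\epsilon\zeta)=\hat f_\infty(1)+O(1/\zeta)+o(1).$$
By (3.15), the rescaled parts of $\tau$ near $1$ are tight. So $\epsilon\hat h$ tends to the Cauchy transform of a measure on $[0,\infty)$ whose total mass is $-\operatorname{Res}_1\hat h_\infty$. Together with (3.11), this gives, as $\zeta\to i\infty$,
$$|\zeta|^{\sigma}|F_+^{\rm in}|\to e^{-\ell}A_+,\qquad |\zeta|^{1-\sigma}|F_-^{\rm in}|\to e^{\ell}A_- .\tag{5.6}$$
The first limit holds in every direction. Finally, (3.2) gives
$$\frac{\epsilon g'}{2N}\to\sqrt{\frac{\zeta-1}\zeta},\qquad \frac{\epsilon\theta_+'}{2N}\to1 .\tag{5.7}$$

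**Step 5: $N\to\infty$.** By (3.15), the limit measure of Step 4 is carried by $[0,1]$. By (5.7) and (2.3), the proof of (3.18) applies in the variable $\zeta$. It gives
$$F_-^{\rm in}=2iw_0\zeta^{2\sigma-1}\overline{F_+^{\rm in}}\qquad\text{a.e. on }(0,1).$$
The product $F_+^{\rm in}F_-^{\rm in}=\lim\epsilon G$ is the Stieltjes transform of a positive measure on $[0,1]$, of mass $A_+A_-$. If this mass were zero, both factors would vanish identically, which Step 3 excludes.

Hence both factors are outer and have no zeros off $[0,1]$. The function
$$\log\big|2w_0\zeta^{2\sigma-1}F_+^{\rm in}/F_-^{\rm in}\big|$$
is harmonic off $[0,1]$, bounded at infinity, and has zero boundary values. It vanishes by the last argument in the proof of Proposition 4. Its value at infinity gives (5.5), since $S(\infty)=0$.

**Step 6: $N\to n+\sigma$.** We write $N$ for the limit. By (5.7), the limit of $\operatorname{Re}g$ equals
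$$\operatorname{Re}\big(2N\zeta-N\log(4e\zeta)\big)+o(1),\qquad \zeta\to\infty .$$
The limit of $\epsilon^\sigma f$ is entire. By (5.6) it has the form $q(\zeta)e^{-2N\zeta}$, where $q$ is a polynomial of degree at most $n$. Its coefficient of $\zeta^n$ satisfies
$$|q_n|=(4e)^Ne^{-\ell}A_+ .$$

The function $\epsilon^\sigma f_0$ tends to a nonzero multiple of $(\zeta+1)^ne^{-2N\zeta}$. So by (3.14), the limit $h^{\rm in}=\lim\epsilon^{1-\sigma}h$ satisfies
$$(\zeta+1)^ne^{-2N\zeta}h^{\rm in}(\zeta)=\frac{w_0}\pi\int_0^\infty\frac{(s+1)^nq(s)\,s^{2\sigma-1}e^{-4Ns}}{s-\zeta}\,ds .$$
The left side vanishes to order $n$ at $\zeta=-1$. Hence $q$ is orthogonal to all polynomials of degree less than $n$ for the weight $s^{2\sigma-1}e^{-4Ns}$. It is therefore $q_n$ times the monic Laguerre polynomial, whose squared norm is
$$H_n=n!\,\Gamma(n+2\sigma)(4N)^{-2n-2\sigma}=\Gamma(N+\tfrac14)\,\Gamma(N+\tfrac34)\,(4N)^{-2N}.$$
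The second equality holds for both values of $\sigma$. Letting $\zeta\to i\infty$ gives
$$e^\ell A_-=\frac{w_0}\pi\,|q_n|\,H_n(4e)^N=2w_0e^{S(N)}e^{-\ell}A_+ .$$
This is (5.5), and Proposition 6 is proved. ∎

## 6 Long-time asymptotics of the solution

Propositions 5 and 6 give $Q$, and (3.7) then gives $x$. To obtain $P$, we apply the same results to $(\tilde f,\tilde h)$. The change of weight replaces $V_0$ by
$$V_0-\tfrac12\big(\mathcal G_+(\cdot,0)-\mathcal G(\cdot,0)\big),$$
and $\rho_j$ by $\rho_je^{-\mathcal G_+(\lambda_j,0)}$. So $\vartheta_j$ increases by $\frac12\mathcal G(\lambda_j,0)=\operatorname{artanh}(\kappa_j/\sqrt b)$, and $v$ decreases by $K\omega(0)=v_0$. We have proved the following theorem.

**Theorem 1.** *Let $m_0$ satisfy (1.2), with any $c>1$. Then (1.3) has a unique global solution, and*
$$\sup_{y\in\mathbb R}\Big(|x-x^{\rm as}|+\big|u-\tfrac12(P^{\rm as}+Q^{\rm as})\big|+\big|u_x-\tfrac12(P^{\rm as}-Q^{\rm as})\big|\Big)\to0\qquad\text{as }t\to\pm\infty .$$
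*The approximation is given as follows.*

▶ ***Regions I, II and IV.*** *With $b$ from the table in Section 1, $V_0$ from (3.6), and $\kappa_j,\vartheta_j$ from (4.1),*
$$Q^{\rm as}=\frac1{\sqrt b}\Big(1+\sum_j\frac{\kappa_j^2}{\lambda_j}\operatorname{sech}^2\vartheta_j\Big),\qquad P^{\rm as}=\frac1{\sqrt b}\Big(1+\sum_j\frac{\kappa_j^2}{\lambda_j}\operatorname{sech}^2\Big(\vartheta_j+\operatorname{artanh}\frac{\kappa_j}{\sqrt b}\Big)\Big),$$
$$x^{\rm as}=\sqrt b\,y+\frac tb+\log\frac{\sqrt b\,W(0)^2}2+2V_0(0)+2\sum_j\log\frac{\sqrt b+\kappa_j}{\sqrt b+\kappa_j\tanh\vartheta_j}.$$

▶ ***Region III.*** *With $a,b$ from Lemma 1, $v$ from (5.2), and $v_0\in(0,K)$ given by $\operatorname{sn}^2v_0=1-1/b$,*
$$Q^{\rm as}=\frac{1+(b-1)\operatorname{dn}^2v}{\sqrt{ab}},\qquad P^{\rm as}=\frac{1+(b-1)\operatorname{dn}^2(v-v_0)}{\sqrt{ab}},$$
$$x^{\rm as}=2g_0+2V(0)+\log\frac{W(0)^2}{2Q^{\rm as}}+\log\frac{\Theta(v+v_0)}{\Theta(v-v_0)}.$$

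**Remark 1.** For a global classical solution of (1.1), $u_x$ is bounded by Proposition 2. Hence, in the physical variables,
$$u(x^{\rm as}(y,t),t)=\tfrac12(P^{\rm as}+Q^{\rm as})+o(1)$$
uniformly in $y$. In Region IV this reads $u=\sqrt{x/(3t)}+o(1)$, in agreement with [19].

**Remark 2.** By (5.4), the crests near the leading edge lie at $N=n+\sigma+O(1/L)$. Evaluating (3.4) at $\lambda=1$ places the $n$-th crest, for each fixed $n\ge0$, at
$$y=\frac{2t}c-\frac{2(n+\sigma)}{\sqrt{c^2-1}}\log t+O(1).$$
This is the mCH analogue of Khruslov's soliton train. Theorem 1 determines the bounded term and joins the train to the elliptic wave.

## Appendix A. The endpoints of the gap

We prove Lemma 1. Put $\alpha=1/a$, $\beta=1/b$ and $X=1/\lambda$. Let $\langle\cdot\rangle$ be the average over $(\beta,\alpha)$ with weight
$$X^{-3/2}(\alpha-X)^{1/2}(1-X)^{-1/2}(X-\beta)^{-1/2}.$$
The first condition in (3.3) is
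$$\eta=4\sqrt{\alpha/\beta}\,\big\langle X\big(X-\tfrac12(1+\beta-\alpha)\big)\big\rangle .\tag{A.1}$$
Under this condition,
$$\beta^2\Pi(b)=-\langle X-\beta\rangle\,T,\qquad T(\alpha,\beta)=\frac{\langle X(X-\beta)\rangle}{\langle X-\beta\rangle}-\frac{1-\alpha-\beta}2 .$$
The first term of $T$ is the mean of $X$ for the density $\sqrt{(\alpha-X)(X-\beta)}\,X^{-3/2}(1-X)^{-1/2}$. Increasing $\alpha$ or $\beta$ multiplies this density by an increasing function, so the mean increases. Thus $T$ is strictly increasing in both variables. Also $T(\alpha,\alpha)=2\alpha-\frac12$ and $T(1,\beta)>0$.

The remaining conditions in (3.3) say that $T\ge0$, with equality if $b<c^2$. They are solvable exactly when $1<a<a_*$, and then they determine $b=b(a)$. This function is continuous and nonincreasing. It equals $c^2$ for $a$ near $1$, and tends to $a_*$ as $a\to a_*$.

The integral condition forces $\Pi$ to change sign in $(a,b)$. Since $\Pi(0)=1$, $\Pi(b)\le0$ and $\deg\Pi\le2$, it has no other zero in $[0,b)$. If $\Pi(b)=0$, it is positive beyond $b$.

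Formula (A.1) now defines a continuous function $\eta(a)$. It tends to $\eta_*$ as $a\to a_*$, and elementary integration shows that it tends to $2/c$ as $a\to1$.

It remains to show that $\eta(a)$ is injective. Suppose $a_1<a_2$ give the same $\eta$. Then $E_1\subsetneq E_2$. The function $\operatorname{Re}(g_1-g_2)$ is bounded, vanishes on $E_1$, and is subharmonic off $E_1$ because $\mu_2\ge0$. So it is nonpositive. But it is positive on $E_2\setminus E_1$, a contradiction. ∎

## Appendix B. Discretization of the potential

We prove Lemma 2 by the centre-of-mass method of [23, 24]. We work in the variable $\kappa=k_+(s)$ and put $k_1=\sqrt{c^2-1}$.

By (3.1) and (3.2), the density of $\mu$ is comparable to $|\mathcal P(\kappa)|^{1/2}(k_1-\kappa)^{-1/2}$, where $\mathcal P$ is a polynomial of bounded degree. The substitution $\kappa=k_1-X^2$ turns it into the square root of the modulus of a polynomial. Equivalence of norms on polynomials of bounded degree then gives, for intervals $I'\subset I\subset J$,
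$$C^{-1}\Big(\frac{|I'|}{|I|}\Big)^{C}\le\frac{\mu(I')}{\mu(I)}\le C\Big(\frac{|I'|}{|I|}\Big)^{1/2}.\tag{B.1}$$

Divide $J$ into consecutive cells $J_i$ of unit $\mu_J$-mass, and take their centres of mass $z_i$. The bound on $(\mu_J-\nu_J)(I)$ is immediate.

For $k=k_+(\lambda)\ge0$, the kernel is $\log(k+\kappa)-\log|k-\kappa|$. The first term contributes at most zero, by concavity. So it suffices to bound from above
$$\sum_i\Big(\log|k-z_i|-\int_{J_i}\log|k-\kappa|\,d\mu_J\Big).$$

Let $J_l$ be a cell closest to $k$. By the upper bound in (B.1), each term with $|i-l|\le1$ is at most $C$. By Taylor's formula, every other term is at most $(|J_i|/\operatorname{dist}(k,J_i))^2$.

Consider the indices with $2^d\le i-l<2^{d+1}$, $d\ge1$. Let $I_d$ be the union of the cells with $0<i-l<2^{d+1}$. The cells between $J_l$ and $J_i$ carry at least a quarter of the mass of $I_d$. So (B.1) gives
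$$\operatorname{dist}(k,J_i)\ge c_0|I_d|,\qquad |J_i|\le C2^{-d/C}|I_d| .$$
These indices therefore contribute at most $C2^{-d/C}$ in total. Summing over $d$, and arguing in the same way for $i<l$, proves the lemma. ∎
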